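\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Uniqueness threshold for nematic flows with heat effect]{The sharp uniqueness threshold for planar nematic liquid crystal flows with heat effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35A02, 35Q35, 76A15, 76D03}

\begin{abstract}
We study finite-energy weak solutions of the two-dimensional non-isothermal nematic liquid crystal system with a bounded, nondegenerate viscosity satisfying $\theta|\mu'(\theta)|\le\gamma\mu(\theta)$. If $\gamma<\frac12$, weak solutions are unique, whatever the size of the data. For every $\gamma>\frac12$, there are such a viscosity and bounded initial data which generate a continuum of global solutions of the unforced system, all smooth for positive times. Thus $\frac12$ is the threshold in the uniqueness problem for the solutions of Li and Xin. Both results also hold for the incompressible Navier--Stokes--Fourier system.
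\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal flows like a viscous liquid, while its elongated molecules keep a common local direction. Its viscosity depends on the temperature, and the flow heats it by friction. In this paper we determine how strong this feedback can be before the initial state ceases to determine the motion.

The velocity $u$, director $d$, pressure $P$ and temperature $\theta$ satisfy
\begin{equation}\label{sys}
\begin{cases}
\partial_tu+u\cdot\nabla u-\divv\big(\mu(\theta)\D u\big)+\nabla P=-\Delta d\cdot\nabla d,\\
\partial_td+u\cdot\nabla d=\tau(d),\\
\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=\mu(\theta)|\D u|^2+|\tau(d)|^2,\\
\divv u=0,\quad |d|=1,
\end{cases}
\end{equation}
where $\D u=\frac12(\nabla u+\nabla^Tu)$ and $\tau(d)=\Delta d+|\nabla d|^2d$. This is the model of \cite{BX,LX}. The viscous heating is normalized as in \cite{LX}, so that the integral of $\frac12(|u|^2+|\nabla d|^2)+\theta$ is conserved. For constant $d$ it is the incompressible Navier--Stokes--Fourier system. The domain $\Omega$ is $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ or a smooth bounded domain of $\mathbb R^2$, and
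\begin{equation}\label{ibc}
(u,d,\theta)|_{t=0}=(u_0,d_0,\theta_0),\qquad (u,\mathcal Bd,\partial_\nu\theta)|_{\partial\Omega}=0,
\end{equation}
where $\mathcal Bd=\partial_\nu d$ or $d-\mathbf e$, with $\mathbf e\in\mathbb S^2$ fixed.

Without heat effect the planar theory is well understood. Finite-energy solutions of the Navier--Stokes equations are unique, by the classical work of Ladyzhenskaya and of Lions--Prodi \cite{LP}. For liquid crystals, Lin--Lin--Wang \cite{LLW} and Hong \cite{Hong} constructed global weak solutions with finitely many singular times. Uniqueness was proved by Lin--Wang \cite{LW}, Xu--Zhang \cite{XZ} and, for more general systems, Li--Titi--Xin \cite{LTX}.

With heat effect, Li--Xin \cite{LX} constructed global weak solutions on $\mathbb T^2$ for all data of finite energy. Bian--Xiao \cite{BX} proved local well-posedness for strong solutions and global existence near equilibrium; see also Hieber--Pr\"uss \cite{HP}. They recorded the uniqueness of the Li--Xin solutions as an open problem. The difficulty is that the heat source is only integrable, so that $\mu(\theta)$ need not be continuous and the term $(\mu(\theta_1)-\mu(\theta_2))\D u_2$ is not of lower order.

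This difficulty is already present for constant $d$. For heat-conducting fluids, Bul\'\i\v cek--Kaplick\'y--M\'alek \cite{BKM} obtained maximal $L^2$ regularity in the absence of convection, under a structural restriction on $\mu$. Bul\'\i\v cek--Kaplick\'y--Wintrov\'a \cite{BKW} constructed planar weak solutions whose temperature is continuous in $L^1$. Weak--strong uniqueness is known for related systems \cite{FN,GSW}. We know of no earlier uniqueness theorem in the energy class for nonconstant $\mu$.

As in \cite{BX}, we assume that $\mu\in C^1(0,\infty)$ and
\begin{equation}\label{mu}
0<\underline\mu\le\mu(\theta)\le\bar\mu,\qquad|\mu'(\theta)|\le\bar\mu'.
\end{equation}
The strength of the feedback is measured by the number $\gamma$ in
\begin{equation}\label{gam}
\theta\,|\mu'(\theta)|\le\gamma\,\mu(\theta).
\end{equation}
Let $H=L^2_\sigma(\Omega)$, and let $V$ be the space of divergence-free $H^1$ fields vanishing on $\partial\Omega$. We write $\Omega_T=\Omega\times(0,T)$, and $\|\cdot\|_p$ for the spatial $L^p$ norm.

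\begin{definition}\label{def}
Let $u_0\in H$, $d_0\in H^1(\Omega;\mathbb S^2)$ and $\theta_0\in L^1(\Omega)$, with $\theta_0\ge\theta_*$ for a constant $\theta_*>0$. A \emph{weak solution} on $[0,T]$ is a triple
\[
u\in L^\infty(0,T;H)\cap L^2(0,T;V),\quad d\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\quad\theta\in L^{3/2}(\Omega_T)
\]
with $|d|=1$, $\mathcal Bd=0$ on $\partial\Omega$ and $(u,d)(0)=(u_0,d_0)$, such that the first equation of \eqref{sys} holds in $V^*$, the second holds almost everywhere, and
\begin{equation}\label{vw}
\iint_{\Omega_T}\big(\theta(\partial_t\phi+u\cdot\nabla\phi+\Delta\phi)+h\phi\big)+\int_\Omega\theta_0\phi(0)=0
\end{equation}
for all smooth $\phi$ with $\partial_\nu\phi=0$ and $\phi(T)=0$. Here $h=\mu(\theta)|\D u|^2+|\tau(d)|^2$.
\end{definition}

Our first result requires no smallness, and no regularity of the data beyond finite energy.

\begin{theorem}\label{uniq}
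Suppose that \eqref{mu} and \eqref{gam} hold with $\gamma<\frac12$. Then for all data as in Definition \ref{def} and all $T>0$, problem \eqref{sys}--\eqref{ibc} has at most one weak solution on $[0,T]$.
\end{theorem}

Our second result shows that $\frac12$ is optimal.

\begin{theorem}\label{nonuniq}
Let $\gamma>\frac12$ and $\Omega=\mathbb T^2$. There are a smooth $\mu$ satisfying \eqref{mu} and \eqref{gam}, and data $u_0\in H\cap L^\infty$, $d_0=\mathbf e$, $\theta_0\in L^\infty$ with $\inf\theta_0>0$, for which \eqref{sys}--\eqref{ibc} has a continuum of global weak solutions. All of them are smooth for $t>0$, have $d\equiv\mathbf e$, and conserve the total energy on $[0,\infty)$.
\end{theorem}

\begin{remark}
We add some comments on the scope of these theorems.
\begin{enumerate}
\item The solutions of \cite{LX} satisfy Definition \ref{def} between consecutive singular times. For $\gamma<\frac12$ they are therefore unique up to the first singular time, and on each later interval once the state at its left endpoint is given. The solutions of Theorem \ref{nonuniq} have no such singular time.
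\item Theorem \ref{uniq} puts no restriction on $\bar\mu/\underline\mu$. Its proof uses \eqref{gam} only for $\theta\ge\theta_*$. Replacing $\theta$ by $\theta-\theta_*+\eta$ with $\eta>0$ small, one sees that $(\theta-\theta_*)|\mu'|\le\gamma\mu$ on $[\theta_*,\infty)$ is enough.
\item The data in Theorem \ref{nonuniq} are smooth away from the line $\{x_2=0\}$. The viscosity is built for the purpose and is not monotone. The same example works on $\mathbb T^3$.
\item We do not decide the endpoint $\gamma=\frac12$.
\end{enumerate}
\end{remark}

To prove Theorem \ref{uniq} we estimate
\[
\|u_1-u_2\|_2^2+\|\nabla d_1-\nabla d_2\|_2^2+\|\sqrt{\theta_1}-\sqrt{\theta_2}\|_2^2 .
\]
This is a relative energy in the spirit of \cite{FN,GSW}. The point is that, with these weights, the viscous and heating terms combine pointwise into a positive quadratic form, so neither solution has to be regular.

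Theorem \ref{nonuniq} follows the principle that an instability in similarity variables produces non-uniqueness, which goes back to Jia--\v Sver\'ak \cite{JS} and Vishik, and was used by Albritton--Bru\'e--Colombo \cite{ABC}. We first design an unstable flow driven by a boundary control, using the power series method of control theory \cite{MRR}. We then store the control in the initial data, in thin cold layers which release their momentum as heat conduction consumes them.

Section 2 collects the linear estimates. Theorems \ref{uniq} and \ref{nonuniq} are proved in Sections 3 and 4. The appendix justifies the thin-layer limit used in Section 4.

\section{The linear estimates}

\subsection{A weighted Ladyzhenskaya inequality}
For $I=[t_0,t_1]\subset[0,T]$ put
\begin{align*}
[f]_I^2&=\|f\|_{L^4(\Omega\times I)}^2+\sup_{s\in\mathbb R}\int_I|t-s|^{-1/2}\|f(t)\|_4^2\,dt,\\
\|w\|_{\mathcal X(I)}^2&=\sup_I\|w\|_2^2+\int_I\big(\|w\|_{H^1}^2+\|\partial_tw\|_{V^*}^2\big)dt,\\
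\|b\|_{\mathcal Y(I)}^2&=\sup_I\|b\|_{H^1}^2+\int_I\big(\|b\|_{H^2}^2+\|\partial_tb\|_2^2\big)dt .
\end{align*}
Here $w(t)\in V$, and $b(t)$ satisfies the homogeneous Dirichlet or Neumann condition.

\begin{lemma}\label{lady}
We have $[w]_I\le C\|w\|_{\mathcal X(I)}$ and $[\nabla b]_I\le C\|b\|_{\mathcal Y(I)}$, with $C=C(\Omega)$. If these norms are finite on $[0,T]$, then $[w]_I+[\nabla b]_I\to0$ as $|I|\to0$, uniformly in $I\subset[0,T]$.
\end{lemma}

\begin{proof}
For the $L^4$ norm this is Ladyzhenskaya's inequality. Expand $w=\sum w_k(t)e_k$ in orthonormal eigenfunctions of the identity plus the Stokes operator, with eigenvalues $\lambda_k\ge1$. Interpolation and $H^{1/2}\hookrightarrow L^4$ give $\|w\|_4^2\le C\sum\lambda_k^{1/2}w_k^2$. Splitting the integral at $|t-s|=1/\lambda_k$, we get
\[
\int_I|t-s|^{-1/2}\lambda_k^{1/2}w_k^2\,dt\le4\sup_Iw_k^2+\int_I\lambda_kw_k^2\,dt .
\]
Moreover $\sup_Iw_k^2\le w_k(t_0)^2+\int_I(\lambda_kw_k^2+\lambda_k^{-1}\dot w_k^2)\,dt$. Summing over $k$ proves the bound. The left-hand side above is also at most $4(\lambda_k|I|)^{1/2}\sup w_k^2$, so the last assertion follows by dominated convergence in $k$.

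For $b$, use the eigenfunctions of $1-\Delta$. Then $\|\nabla b\|_4^2\le C\sum\lambda_k^{3/2}|b_k|^2$, and the same argument applies to $\lambda_k^{1/2}b_k$.
\end{proof}

A weak solution has $u,\nabla d\in L^4(\Omega_T)$. Its momentum equation reads
\[
\partial_tu=\divv\big(\mu(\theta)\D u-u\otimes u-\nabla d\odot\nabla d\big)\quad\text{in }V^*,
\]
where $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. Hence $u\in\mathcal X([0,T])$ and $d-\mathbf e\in\mathcal Y([0,T])$.

\subsection{The temperature equation}
In this subsection $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $0\le h\in L^1(\Omega_T)$ and $\theta_*\le\theta_0\in L^1$ are given, and $\theta\in L^{3/2}(\Omega_T)$ satisfies \eqref{vw}.

Let $\theta^n$ be the bounded solution in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ with data $\min(\theta_0,n)$ and $\min(h,n)$. It is obtained by smoothing $u$, and is unique by the energy identity. Such solutions obey the comparison principle and the balance of mass. They also obey Nash's estimate, which does not depend on the divergence-free drift: the solution $z$ with data $(z_0,f)$ satisfies
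\begin{equation}\label{nash}
\|z(t)\|_2\le C_Tt^{-1/2}\|z_0\|_1+C_T\int_0^t(t-s)^{-1/2}\|f(s)\|_1\,ds .
\end{equation}

\begin{lemma}\label{heat}
The sequence $\theta^n$ increases to $\theta$ and converges in $C([0,T];L^1)$. In particular $\theta\ge\theta_*$. For every $\epsilon>0$ there is $M$ such that, for all $I\subset[0,T]$ and all $w$,
\begin{equation}\label{tw}
\int_I\int_\Omega\theta|w|^2\le(M|I|^{1/2}+\epsilon)[w]_I^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\theta-\theta^n$ and $\epsilon_n=\|(\theta_0-n)_+\|_1+\|(h-n)_+\|_{L^1(\Omega_T)}$. For $g\in C_c^\infty(\Omega_t)$ solve $-\partial_t\phi-\Delta\phi=g$, $\partial_\nu\phi=0$, $\phi(T)=0$. Maximal regularity and the parabolic Sobolev embedding \cite{LSU} give $\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^{12}}\le C\|g\|_{L^3}$. Testing with $\phi$, we find
\[
\|z\|_{L^{3/2}(\Omega_t)}\le C\|uz\|_{L^{12/11}(\Omega_t)}+C\epsilon_n .
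\]
Divide $[0,T]$ into finitely many intervals on which $C\|u\|_{L^4}\le\frac12$. H\"older's inequality and induction give $\|z\|_{L^{3/2}(\Omega_T)}\le C\epsilon_n\to0$. Comparison and the balance of mass now give the first assertion.

Apply \eqref{nash} to $\theta^k-\theta^n$ and let $k\to\infty$. By Fubini's theorem,
\[
\int_I\|\theta-\theta^n\|_2\|w\|_4^2\,dt\le C\epsilon_n[w]_I^2 .
\]
Since $\theta^n$ is bounded and $\int_I\|w\|_4^2\,dt\le|I|^{1/2}[w]_I^2$, this proves \eqref{tw}.
\end{proof}

\begin{lemma}\label{hell}
Let $(u_i,h_i,\theta_i)$, $i=1,2$, be as above, and put $\rho=\sqrt{\theta_2/\theta_1}$. Then $\rho h_1$ and $h_2/\rho$ are integrable, and for $t_0\le t$,
\[
\Big[\|\sqrt{\theta_1}-\sqrt{\theta_2}\|_2^2\Big]_{t_0}^t\le\int_{t_0}^t\!\int_\Omega\Big((1-\rho)h_1+(1-\rho^{-1})h_2+\tfrac18\sqrt{\theta_1\theta_2}\,|u_1-u_2|^2\Big).
\]
\end{lemma}

\begin{proof}
First consider the bounded solutions $\theta_i^n$, and drop the index $n$. The partial derivatives of $G=\sqrt{\theta_1\theta_2}$ are $\rho/2$ and $1/(2\rho)$. Use them as test functions. Since $\theta_2=\rho^2\theta_1$, we obtain
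\[
\frac d{dt}\int_\Omega G=\int_\Omega G\Big(|\nabla\log\rho|^2+\tfrac12(u_1-u_2)\cdot\nabla\log\rho\Big)+\tfrac12\int_\Omega(\rho h_1+\rho^{-1}h_2).
\]
The first integrand is at least $-\frac1{16}G|u_1-u_2|^2$. Together with the balance of mass, this gives
\[
\Big[\int_\Omega(\theta_1+\theta_2-2G)\Big]_{t_0}^t+\int_{t_0}^t\!\int_\Omega(\rho h_1+\rho^{-1}h_2)\le\int_{t_0}^t\!\int_\Omega\Big(h_1+h_2+\tfrac18G|u_1-u_2|^2\Big).
\]
Let $n\to\infty$, using Lemma \ref{heat}, Fatou's lemma on the left and monotone convergence on the right.
\end{proof}

\section{Uniqueness below the threshold}

The number $\frac12$ enters through an algebraic inequality.

\begin{lemma}\label{alg}
Let $\gamma<\frac12$, $\rho>0$ and $\mu_1,\mu_2\in[\underline\mu,\bar\mu]$, with $|\log(\mu_1/\mu_2)|\le2\gamma|\log\rho|$. For vectors $A_1,A_2$ of a Euclidean space, set
\[
\mathcal Q=(\mu_1A_1-\mu_2A_2)\cdot(A_1-A_2)-\tfrac12(1-\rho)\mu_1|A_1|^2-\tfrac12(1-\rho^{-1})\mu_2|A_2|^2 .
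\]
Then $\mathcal Q\ge c\big(|A_1-A_2|^2+|\mu_1A_1-\mu_2A_2|^2\big)$, with $c=c(\gamma,\underline\mu,\bar\mu)>0$.
\end{lemma}

\begin{proof}
With $\alpha_1=\frac12(1+\rho)\mu_1$ and $\alpha_2=\frac12(1+\rho^{-1})\mu_2$, we have
\[
\mathcal Q=\alpha_1|A_1|^2+\alpha_2|A_2|^2-(\mu_1+\mu_2)A_1\cdot A_2 .
\]
Put $x=\frac12|\log\rho|$. Then
\[
k:=\frac{\mu_1+\mu_2}{2\sqrt{\alpha_1\alpha_2}}=\frac{\cosh\big(\frac12\log(\mu_1/\mu_2)\big)}{\cosh x}\le\frac{\cosh2\gamma x}{\cosh x}\le1-c\min(x^2,1),
\]
and
\[
\mathcal Q=(1-k)\big(\alpha_1|A_1|^2+\alpha_2|A_2|^2\big)+k\,|\sqrt{\alpha_1}A_1-\sqrt{\alpha_2}A_2|^2 .
\]
Since $\alpha_i\ge\underline\mu/2$, this settles the case $x\ge1$. If $x\le1$, then $k\ge1/\cosh1$ and $|\sqrt{\alpha_1}-\sqrt{\alpha_2}|+|\mu_1-\mu_2|\le Cx$. Therefore
\[
|A_1-A_2|+|\mu_1A_1-\mu_2A_2|\le C\big(|\sqrt{\alpha_1}A_1-\sqrt{\alpha_2}A_2|+x|A_2|\big)\le C\mathcal Q^{1/2}.\qedhere
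\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $(u_i,d_i,\theta_i)$, $i=1,2$, be weak solutions which agree at time $t_0$. It suffices to show that they agree on $I=[t_0,t_1]$ whenever $|I|$ is below a positive number independent of $t_0$. We write $o(1)$ for quantities tending to zero with $|I|$, uniformly in $t_0$. Set
\begin{gather*}
w=u_1-u_2,\qquad b=d_1-d_2,\qquad\mathcal N=\|w\|_{\mathcal X(I)}+\|b\|_{\mathcal Y(I)},\\
\delta S=\mu(\theta_1)\D u_1-\mu(\theta_2)\D u_2,\qquad\delta\tau=\tau(d_1)-\tau(d_2),\\
g=|u_1|+|u_2|+|\nabla d_1|+|\nabla d_2|,\qquad W=|w|+|\nabla b| .
\end{gather*}
By Lemma \ref{lady}, $[g]_I=o(1)$ and $[W]_I\le C\mathcal N$. Subtracting the equations gives
\begin{equation}\label{diff}
\partial_tw=\divv(\delta S-Q)\ \text{ in }V^*,\qquad\delta\tau=\Delta b+R_1,\qquad\partial_tb=\delta\tau-R_2,
\end{equation}
where $Q$, $R_1$ and $R_2$ are the differences of $u\otimes u+\nabla d\odot\nabla d$, of $|\nabla d|^2d$ and of $u\cdot\nabla d$. Thus
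\[
|Q|+|R_1|+|R_2|\le C(gW+g^2|b|).
\]

\textbf{Step 1: The lower order terms.} For $t\le T$ the heat semigroup maps $L^2$ to $L^\infty$ with norm at most $Ct^{-1/2}$. By Duhamel's formula and the Cauchy--Schwarz inequality,
\[
\|b\|_{L^\infty(\Omega\times I)}\le C[g]_I[W]_I+C[g]_I^2\|b\|_{L^\infty(\Omega\times I)} .
\]
Since $|b|\le2$, the last term can be absorbed. Hence $\|b\|_{L^\infty(\Omega\times I)}\le o(1)\mathcal N$, and consequently
\begin{equation}\label{low}
\|(Q,R_1,R_2)\|_{L^2(\Omega\times I)}\le o(1)\mathcal N .
\end{equation}
By \eqref{tw} we also have $\int_I\int_\Omega\sqrt{\theta_1\theta_2}\,|w|^2\le o(1)\mathcal N^2$.

\textbf{Step 2: The principal terms.} Test the equations for $w$ and $b$ with $w$ and $-\Delta b$. By \eqref{diff} and \eqref{low}, for $t\in I$,
\[
\tfrac12\|w(t)\|_2^2+\tfrac12\|\nabla b(t)\|_2^2+\int_{t_0}^t\!\int_\Omega\big(\delta S:\D w+|\delta\tau|^2\big)\le o(1)\mathcal N^2 .
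\]
Add one half of the inequality of Lemma \ref{hell}, with $h_i=\mu(\theta_i)|\D u_i|^2+|\tau(d_i)|^2$, and move the terms containing $h_i$ to the left. The integrand becomes the sum of two forms $\mathcal Q$. The first has $A_i=\D u_i$ and $\mu_i=\mu(\theta_i)$, and the second has $A_i=\tau(d_i)$ and $\mu_i=1$. By \eqref{gam},
\[
|\log\mu(\theta_1)-\log\mu(\theta_2)|\le\gamma|\log\theta_1-\log\theta_2|=2\gamma|\log\rho| .
\]
So Lemma \ref{alg} applies to both forms, and
\[
\sup_I\big(\|w\|_2^2+\|\nabla b\|_2^2+\|\sqrt{\theta_1}-\sqrt{\theta_2}\|_2^2\big)+\|(\D w,\delta S,\delta\tau)\|_{L^2(\Omega\times I)}^2\le o(1)\mathcal N^2 .
\]

\textbf{Step 3: Conclusion.} We have $\|\nabla w\|_2^2=2\|\D w\|_2^2$. By \eqref{diff}, Step 1 and elliptic regularity, the last inequality bounds every term of $\mathcal N^2$ by $o(1)\mathcal N^2$. Hence $\mathcal N=0$ for small $|I|$, and the same inequality gives $\theta_1=\theta_2$ on $I$.
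\end{proof}

\section{Non-uniqueness above the threshold}

We may assume $\frac12<\gamma<1$. The notation of this section and of the appendix is independent of Sections 2 and 3.

\subsection{Shear flows}
Let $\kappa>0$ and $\mu=2m/\kappa$. If $(v,\theta)$ is a $2\pi$-periodic solution of
\begin{equation}\label{shear}
v_t=(m(\theta)v_y)_y,\qquad\theta_t=\kappa\theta_{yy}+m(\theta)v_y^2,
\end{equation}
then the velocity $(v(x_2,t/\kappa),0)$ and the temperature $\theta(x_2,t/\kappa)$ solve \eqref{sys} with $d=\mathbf e$ and $P=0$.

\begin{lemma}\label{smooth}
Let $m$ be smooth, positive, and constant near $0$ and near $\infty$. For smooth periodic data with $\theta_0>0$, system \eqref{shear} has a unique global smooth solution, which depends continuously on the data. It satisfies $|v|\le\|v_0\|_\infty$ and $\theta\ge\min\theta_0$. On compact subsets of $\{t>0\}$, its $C^k$ norms are bounded in terms of $m$, $\kappa$ and $\|(v_0,\theta_0)\|_\infty$.
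\end{lemma}

\begin{proof}
The principal part is diagonal, so the local theory is standard \cite{Am}. Only the a priori bounds are needed, and they follow from the scalar theory \cite{LSU}. By the maximum principle and the De Giorgi--Nash theorem, $v$ is bounded and locally H\"older continuous, with some exponent $\alpha$. Caccioppoli's inequality gives $\iint v_y^2\le Cr^{1+2\alpha}$ on interior parabolic cylinders of radius $r$. With this bound and the energy identity, Duhamel's formula shows that $\theta$ is locally bounded and H\"older continuous. Schauder estimates for equations in divergence form then make $v_y$ H\"older continuous, and higher regularity follows by iteration.
\end{proof}

Our data will be even in $y$. Then $\Psi=\int_0^yv$ satisfies
\begin{equation}\label{pot}
\Psi_t=m(\theta)\Psi_{yy},\qquad\Psi(0,t)=0 .
\end{equation}
The stress is $\Psi_t$, and the heat source is $\Psi_t^2/m$.

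Here is the mechanism. Across a thin cold layer in a hot fluid, the velocity jumps by the stress times a resistance, and the resistance depends on the heat stored in the layer. During a very short pulse, inertia keeps the jump unperturbed, and an excess of heat grows if the viscosity increases with the temperature. During a slow pulse the stress is nearly unperturbed, and the excess grows if the viscosity decreases. For $\gamma>\frac12$ the two effects together give an arbitrarily large gain. We place one such amplifier at each dyadic scale.

\subsection{A model problem}
The parameters are $T\ge1$, $\epsilon>0$, $B\ge1$ and $\eta>0$. They will be fixed in this order, with $T,B$ large and $\epsilon,\eta$ small. Put
\begin{gather*}
y_*=\tfrac34,\qquad\omega(t)=\sqrt{t/T},\qquad c(t)=2\big(\sqrt3-\omega(t)\big)_+,\\
R(E)=\epsilon\big(E^{-\gamma}+B^{-1}E^{1/2}\big),\qquad E_*=B^{2/(2\gamma+1)} .
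\end{gather*}
Note that $E|R'(E)|\le\gamma R(E)$, that the two terms of $R$ are equal at $E_*$, and that $\frac12\le c\le2$ on $[T,T+1]$.

We call $f$ \emph{Gevrey} if $|f^{(k)}|\le C^{k+1}(k!)^{3/2}$ for all $k$. Let $p_1,p_2,p_3$ be nonnegative Gevrey functions of unit $L^2$ norm. The pulses $p_1$ and $p_3$ are fixed functions of $t-T$, compactly supported in $(T,T+\frac13)$ and $(T+\frac23,T+1)$. The pulse $p_2$ is supported in $[T+\frac12,T+\frac12+\eta]$. Define
\[
\bar\sigma=p_1+Ap_2+Bp_3,\qquad\frac{d\bar E}{dt}=R(\bar E)\bar\sigma^2,\qquad\bar E(0)=1 .
\]
The number $A>0$ is chosen so that $\bar E=E_*$ after the second pulse. It does not depend on $\eta$. We write $\bar R=R(\bar E)$ and $\bar R'=R'(\bar E)$.

\begin{lemma}\label{ref}
There is a continuous $\bar\Psi$ on $[0,1]\times[0,4T]$, smooth on each side of $y_*$, which vanishes for $y=0$, for $t\le T$ and for $t$ near $4T$, and satisfies
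\[
\bar\Psi_t-\bar\Psi_{yy}=-c\bar R\bar\sigma\,\delta_{y_*},\qquad\bar\Psi_t(y_*,t)=\bar\sigma(t)\quad\text{for }t\le3T .
\]
\end{lemma}

\begin{proof}
For Gevrey $f_0,f_1$, the series
\begin{equation}\label{series}
\sum_{k\ge0}\Big(f_0^{(k)}(t)\frac{z^{2k}}{(2k)!}+f_1^{(k)}(t)\frac{z^{2k+1}}{(2k+1)!}\Big)
\end{equation}
converges for all $z$ and solves the heat equation with Cauchy data $(f_0,f_1)$ at $z=0$.

On $(0,y_*)$ solve the heat equation with zero initial data and boundary values $0$ and $\int_0^t\bar\sigma$. Differentiation in time commutes with this problem, so the fluxes $\bar\Psi_y(0,t)$ and $\bar\Psi_y(y_*-,t)$ are Gevrey. So is $c\bar R\bar\sigma$, because $\bar R$ is an analytic function of $\int_0^t\bar\sigma^2$. For $z=y-y_*>0$ use \eqref{series} with $f_0=\int_0^t\bar\sigma$ and $f_1=\bar\Psi_y(y_*-,t)+c\bar R\bar\sigma$.

For $t>T+1$ the resulting function solves the heat equation across $y_*$. By analyticity in $y$, it equals \eqref{series} with $z=y$, $f_0=0$ and $f_1=\bar\Psi_y(0,t)$. For $t>3T$, multiply this $f_1$ by a Gevrey cutoff equal to $1$ near $3T$ and to $0$ near $4T$.
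\end{proof}

We next state the linearized problem. Let $S(t)$ be the Dirichlet heat semigroup on $(0,1)$. For $g\in L^\infty(0,1)$ put
\[
\psi^0(t)=S(t-T)\big[\tfrac12g(2y)\mathbf 1_{\{y<1/2\}}\big],\qquad X^0(t)=\psi^0(y_*,t).
\]
We write $\|g\|=\|g\|_\infty$. Since $y_*>\frac12$, we have $|\dot X^0|\le C\|g\|$. On $[T,4T]$ consider
\begin{equation}\label{lin}
\begin{cases}
\chi_t-\chi_{yy}=-j\,\delta_{y_*},\qquad j=c\bar R\,(\sigma+\bar R'\bar\sigma s),\\
\dot s=2\bar\sigma\sigma,\qquad\sigma=\dot X+\dot X^0,\qquad X(t)=\chi(y_*,t),\\
\chi(T)=0,\qquad s(T)=0,
\end{cases}
\end{equation}
in the class $\chi\in L^\infty_tH_0^1\cap H^1_tL^2$, $\sqrt c\,\dot X\in L^2(T,3T)$. For $t>3T$ it is understood that $j=\dot s=0$.

The energy identity $\frac12\frac d{dt}\|\chi_y\|_2^2+\|\chi_t\|_2^2=-j\dot X$, the equation for $s$ and Gronwall's lemma give
\begin{equation}\label{en}
\sup_t\big(\|\chi_y\|_2^2+s^2\big)+\int_T^{4T}\big(\|\chi_t\|_2^2+c\dot X^2\big)dt\le C_{T,\epsilon,B}\int_T^{3T}|\dot X^0|^2dt .
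\end{equation}
The constant does not depend on $\eta$, because $\int\bar\sigma^2$ does not. This estimate gives uniqueness for \eqref{lin}, and existence by Galerkin's method.

\begin{proposition}\label{amp}
The pulses and parameters can be chosen so that the following holds. There are $K\ge2$, $q\in C[0,1]$ with $\|q\|=1$, $\psi^\sharp\in C_c^\infty(0,\frac12)$, and a sequentially weak-$*$ continuous linear functional $\ell$ on $L^\infty(0,1)$, such that
\[
\|(\psi^0+\chi)(4T)-\ell(g)q\|\le\frac{\|g\|}{8K}\qquad\text{for all }g,
\]
and
\[
|\ell(q)|\ge\max\Big\{4,\frac{\|\ell\|}K\Big\},\qquad\|S(4T)\psi^\sharp-q\|\le\frac1{4K}.
\]
\end{proposition}

\begin{proof}
Let $\varphi(g)=2\int p_1\dot X^0dt$, which does not depend on $T$. For $g=\sin\pi y$, the function $X^0$ vanishes at $T$ and is positive afterwards. So we can fix $p_1$ with $\varphi(\sin\pi y)>0$. Put $K=2\|\varphi\|/\varphi(\sin\pi y)$.

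The first equation of \eqref{lin} reads
\[
\chi_t-\chi_{yy}+c\bar R\dot X\delta_{y_*}=f\delta_{y_*},\qquad f=-c\bar R\dot X^0-c\bar R\bar R'\bar\sigma s .
\]
For an equation of this form we have
\begin{equation}\label{mp}
\|\chi(t)\|\le\|\chi(t_0)\|+\sup_{[t_0,t]}|f| .
\end{equation}
Indeed, let $\bar\chi=\|\chi(t_0)\|+\Gamma\sup|f|$, where $\Gamma\le\frac14$ is the Green function of $-\partial_y^2$ with pole $y_*$. Testing with $(\pm\chi-\bar\chi)_+$ and using Gronwall's lemma gives $|\chi|\le\bar\chi$ for $t<3T$, where $c\bar R$ is smooth and positive. After $3T$ the usual maximum principle applies.

Below, $C$ and the constants in $O(\cdot)$ do not depend on $\epsilon$, $B$ or $\eta$.

\textbf{Step 1: The first pulse.} On $[T,T+\frac12]$ we have $1\le\bar E\le2$, $\bar R\asymp\epsilon$ and $|\bar R'|\le C\epsilon$. By \eqref{mp}, $\sup\|\chi\|\le C\epsilon(\|g\|+\sup|s|)$. Integrating by parts in $\int p_1\dot X$ gives
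\[
\Big|s(t)-2\int_T^tp_1\dot X^0\Big|\le C\sup\|\chi\| .
\]
Hence, at time $T+\frac12$,
\[
\chi=O(\epsilon\|g\|),\qquad s=\varphi(g)+O(\epsilon\|g\|).
\]

\textbf{Step 2: The short pulse.} By \eqref{lin} and the equation for $\bar E$,
\[
\frac d{dt}(\bar R^2s)=\zeta j,\qquad\zeta:=2\bar R\bar\sigma/c .
\]
On the interval of the second pulse, $\|\zeta\|_{L^2}\le C_{\epsilon,B}$ and $\|\zeta\|_{L^1}\le C_{\epsilon,B}\eta^{1/2}$. Test the equation for $\chi$ with $\zeta(t)\vartheta(y)$, where $\vartheta=(1-\eta^{-1/2}|y-y_*|)_+$. By \eqref{en},
\[
\Big|\int\zeta j\,dt\Big|=\Big|\iint\zeta(\chi_t\vartheta+\chi_y\vartheta')\Big|\le C_{T,\epsilon,B}\,\eta^{1/4}\|g\| .
\]
By \eqref{en} and interpolation, the change of $\chi$ in $L^\infty$ during the pulse obeys the same bound. So if $\eta$ is small in terms of $T,\epsilon,B$, then at $t_3=T+\frac23$,
\begin{equation}\label{after}
\chi(t_3)=O(\epsilon\|g\|),\qquad\ell_0(g):=s(t_3)=M\big(\varphi(g)+O(\epsilon\|g\|)\big),
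\end{equation}
where
\[
M=\frac{\bar R(T+\frac12)^2}{R(E_*)^2}\asymp E_*^{2\gamma}=B^{4\gamma/(2\gamma+1)} .
\]
Since $\gamma>\frac12$, we have $M/B\to\infty$ as $B\to\infty$.

\textbf{Step 3: The last pulse.} For $E\ge E_*$ we have $\epsilon\sqrt E/B\le R\le2\epsilon\sqrt E/B$ and $|RR'|\le4\epsilon^2/B^2$. So for $t\ge t_3$ the derivative of $\sqrt{\bar E}$ lies between $\frac12\epsilon Bp_3^2$ and $\epsilon Bp_3^2$. It follows that $\bar R\le C\epsilon$. It also follows that $\bar E/E_*\to\infty$ as $B\to\infty$ at every time where $\int^tp_3^2>0$. Therefore
\begin{equation}\label{unif}
2\epsilon^{-2}B^2\bar R\bar R'p_3\to p_3\quad\text{uniformly as }B\to\infty .
\end{equation}
As in Step 1, on $[t_3,4T]$,
\begin{equation}\label{loop}
\begin{split}
\sup\|\chi\|&\le\|\chi(t_3)\|+C\epsilon\|g\|+C\epsilon^2B^{-1}\sup|s|,\\
\sup|s-s(t_3)|&\le CB\big(\|g\|+\sup\|\chi\|\big).
\end{split}
\end{equation}

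By linearity, $(\chi,s)=(\chi^1,s^1)+\ell_0(g)(\chi^2,s^2)$ on this interval. The first pair has the given $X^0$ and starts from $(\chi(t_3),0)$. The second has $g=0$ and starts from $(0,1)$. From \eqref{after} and \eqref{loop} we get $\chi^1=O(\epsilon\|g\|)$ and $s^2=1+O(\epsilon^2)$.

Let $W_t-W_{yy}=cp_3\delta_{y_*}$, with zero initial and boundary data. Then $W_t(y_*,t)$ is bounded. Apply \eqref{mp} to $2B\epsilon^{-2}\chi^2+W$ and use \eqref{unif}. For large $B$ this gives
\[
\chi^2=-\frac{\epsilon^2}{2B}\big(W+O(\epsilon)\big).
\]

\textbf{Step 4: Choice of the parameters.} Set $q=-\chi^2(4T)/\|\chi^2(4T)\|$ and $\ell=-\|\chi^2(4T)\|\,\ell_0$. Then
\[
(\psi^0+\chi)(4T)-\ell(g)q=\psi^0(4T)+O(\epsilon\|g\|).
\]
Let $\psi^\sharp$ be the positive multiple of a fixed nonnegative bump for which $\|S(4T)\psi^\sharp\|=1$. As $T\to\infty$, the norm of $g\mapsto\psi^0(4T)$ tends to zero, while $W(4T)/\|W(4T)\|$ and $S(4T)\psi^\sharp$ tend uniformly to $\sin\pi y$.

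Fix $T$ large and then $\epsilon$ small. For all large $B$, with $\eta$ as in Step 2, the function $q$ is then as close as we wish to $\sin\pi y$, and $\ell/\|\ell\|$ is as close as we wish to $-\varphi/\|\varphi\|$. This gives all the inequalities except $|\ell(q)|\ge4$. That one holds for large $B$, because $\|\ell\|\ge c_{T,\epsilon}M/B$.

Finally, weak-$*$ convergence of $g$ implies strong convergence of $\dot X^0$ in $L^2$. So the continuity of $\ell$ follows from \eqref{en}.
\end{proof}

\subsection{The viscosity and the data}
All the objects above are now fixed, and constants may depend on them. The last parameter is a small $a>0$. Put
\[
\kappa=a^{100},\qquad\Theta=\exp\frac{(a+a^{20})^2}{4\kappa T}.
\]
Choose a smooth $m$, constant near $0$, such that
\begin{equation}\label{law}
\begin{gathered}
\theta|m'|\le\gamma m,\qquad a^{12}\le m\le1,\\
m(\theta)=\frac a{R(a\theta)}\ \text{ for }\tfrac12\le a\theta\le a^{-21},\qquad m(\theta)=1\ \text{ for }\theta\ge a^{-50}.
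\end{gathered}
\end{equation}
This is possible for small $a$, since $m(a^{-22})\asymp a^{23/2}$ and $28\gamma>\frac{23}2$. The viscosity $\mu=2m/\kappa$ satisfies \eqref{mu} and \eqref{gam}.

\emph{Generation $0$} consists of two intervals, called \emph{gaps}:
\[
\text{the \emph{layer} }\{|y-y_*|<\sqrt3\,a\}\qquad\text{and the \emph{fuse} }\{|y-1|<2a\}.
\]
We set $\theta_0=a^{-1}$ in the layer and $\theta_0=a^{-21}$ in the fuse, except within distance $\kappa$ of their ends, where $\theta_0$ rises smoothly and monotonically to $\Theta$. In the fuse we store the boundary values of $\bar\Psi$:
\begin{equation}\label{fuel}
\Psi_0(Y(t))=\bar\Psi(1,t),\qquad Y(t):=1-2a+a\omega(t),\qquad0\le t\le4T .
\end{equation}
Extended by zero, this is a smooth function supported in $[1-a,1]$.

\emph{Generation $n$}, for $n\le0$, is obtained by the dilation $\theta_0(2^ny)=\theta_0(y)$, $\Psi_0(2^ny)=2^n\Psi_0(y)$. Elsewhere in $[0,\pi]$ we put $\theta_0=\Theta$ and $\Psi_0=0$. We extend $\theta_0$ evenly and $\Psi_0$ oddly, with period $2\pi$, and set $v_0=\Psi_0'$. These are the data of Theorem \ref{nonuniq}.

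For $N\ge1$ and $|\beta|\le1$ we define smooth \emph{truncated data}. Remove the generations $n<-N$ and the layer of generation $-N$, putting $\theta_0=\Theta$ and $\Psi_0=0$ in their place. Put $\Psi_0=0$ in the fuse of generation $-N$. Finally add $\beta2^{-N}\psi^\sharp(2^Ny)$, extended oddly and periodically, to $\Psi_0$.

Let $(v,\theta)$ be the solution with these truncated data, which we still denote by $\Psi_0$ and $\theta_0$. Define its \emph{states}
\[
\psi_n(y)=2^{-n}\Psi(2^ny,4^{n+1}T),\qquad0\le y\le1,\quad-N\le n\le0 .
\]
The equations are invariant under $(\Psi,\theta)\mapsto(2^{-n}\Psi,\theta)(2^ny,4^nt)$, which turns generation $n$ into generation $0$. From now on, constants do not depend on $a,N,n,\beta$, and $o(1)$ denotes a quantity tending to zero with $a$, uniformly in $N,n,\beta$.

In each of the rescaled variables, Caccioppoli's inequality and $m\le1$ give
\begin{equation}\label{crude}
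|v|\le Ca^{-1},\qquad\int_0^{4T}\!\!\int_{y-1}^{y+1}mv_y^2\le Ca^{-2}\quad\text{for all }y .
\end{equation}
Write $\theta=\theta^p+\theta^h$, where $\theta^p=e^{\kappa t\partial_y^2}\theta_0$ and $\theta^h\ge0$ is produced by friction. Let $\mathcal H$ be the complement of the gaps.

\begin{lemma}\label{fuse}
For small $a$, the following holds after rescaling any generation $n\ge-N$ to generation $0$, for $0<t\le4T$.
\begin{enumerate}
\item If $\dist(y,\mathcal H)\le a\omega(t)$, then $m(\theta(y,t))=1$.
\item If $y$ lies in a gap of generation $0$ and $\dist(y,\mathcal H)\ge(a+2a^{20})\omega(t)+\kappa$, then $|\theta^p(y,t)-\theta_0(y)|\le e^{-1/a}$. We call this part of the gap its \emph{core}.
\item If $|y-1|\le a(2-\omega(t))$, then $|\Psi(y,t)-\Psi_0(y)|\le Ca^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An interval of radius $l$ centered at $y'\in\mathcal H$ meets $\mathcal H$ in measure at least $l$. To see this, take $y'$ in the period centered at $0$. The component of $\mathcal H$ containing $y'$ has length at least $|y'|/5$, and if $l\ge|y'|/5$, the gaps occupy at most $Cal$ of the interval. With $l=\sqrt{\kappa t}$, the heat kernel gives
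\[
\theta^p(y,t)\ge C^{-1}\Theta\exp\Big(-\frac{(a+\sqrt{\kappa T})^2}{4\kappa T}\Big)\ge a^{-50}.
\]

(2) The difference is at most $\Theta\exp\big(-(a+2a^{20})^2/(4\kappa T)\big)$.

(3) Let $U(t)$ be the core of the fuse. It shrinks as $t$ increases. By (2) and \eqref{law}, $m\le Ca^{11}(1+a^{21}\theta^h)$ on $U(t)$. So $\int_{U(t)}m\le Ca^{12}$ by \eqref{crude}, and
\[
\int_{U(t)}|\Psi(t)-\Psi_0|\le\Big(\int_0^t\!\!\int_{U(t')}m\Big)^{1/2}\Big(\int_0^t\!\!\int_{U(t')}mv_y^2\Big)^{1/2}\le Ca^5 .
\]
For $t\le4T-Ca^3$ the core has length at least $a^4$, and it differs from the set in (3) by a length $O(a^{20})$. Since $|\Psi_y|\le C/a$, we get $|\Psi-\Psi_0|\le Ca$ on that set.

Finally, as $m\le1$, quadratic barriers for \eqref{pot} give $|\Psi(y,t)-\Psi(y,t')|\le Ca^{-1}|t-t'|^{1/2}$. This covers the remaining times.
\end{proof}

For generation $-N$, the lemma shows that $\Psi$ solves the heat equation in $0<y<Y(t)$, with boundary values $o(1)$. By the maximum principle,
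\begin{equation}\label{first}
\psi_{-N}=\beta S(4T)\psi^\sharp+o(1).
\end{equation}
The later generations follow the model problem. This is the next result, which is proved in the appendix.

\begin{proposition}\label{step}
There are $r\in(0,1)$ and $a_0>0$ such that, for $a<a_0$, $|\beta|\le1$ and $-N<n\le0$,
\[
\|\psi_{n-1}\|\le r\quad\Longrightarrow\quad\|\psi_n-\ell(\psi_{n-1})q\|\le\frac r{4K}.
\]
\end{proposition}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem \ref{nonuniq}]
Fix $a<a_0$ so small that the error in \eqref{first} is at most $r/(8K)$. Let $J=[-\frac r2,\frac r2]$. For fixed $N$ define continuous functions of $\beta$ by
\[
x_{-N}=\beta,\qquad x_n=\ell(\psi_{n-1})\quad(-N<n\le0).
\]
We claim that there are compact intervals $J=J_{-N}\supset\dots\supset J_0$ such that
\[
x_n(J_n)=J,\qquad\|\psi_n-x_nq\|\le\frac r{4K}\quad\text{for }\beta\in J_n .
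\]
For $n=-N$ this follows from \eqref{first} and Proposition \ref{amp}. Suppose that it holds for $n-1$. Then $\|\psi_{n-1}\|\le r$ on $J_{n-1}$, so Proposition \ref{step} gives the required bound for $\psi_n$. Moreover, on $J_{n-1}$,
\[
|x_n-\ell(q)x_{n-1}|\le\|\ell\|\frac r{4K}\le|\ell(q)|\frac r4 .
\]
Since $|\ell(q)|\ge4$, the function $x_n$ takes a value $\ge r$ and a value $\le-r$ there. Hence it maps some compact subinterval onto $J$. This proves the claim.

Now fix $x\in J$. For every $N$ choose $\beta$ with $\ell(\psi_{-1})=x$. The truncated data are uniformly bounded and converge almost everywhere to the full data $(v_0,\theta_0)$, which do not depend on $x$. By Lemma \ref{smooth}, a subsequence of the solutions $(v^N,\theta^N)$ converges in $C^\infty_{\rm loc}(\{t>0\})$ to a solution $(v,\theta)$ of \eqref{shear} with $\ell(\psi_{-1})=x$. Different values of $x$ therefore give different solutions.

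It remains to check the behavior at $t=0$. The equation for $v$ passes to the weak limit, so $v(t)\rightharpoonup v_0$ in $L^2$ as $t\to0$. Since $\|v(t)\|_2\le\|v_0\|_2$, this convergence is strong. Thus
\[
\lim_{N\to\infty}\int_0^t\!\!\int m(\theta^N)|v^N_y|^2=\tfrac12\big(\|v_0\|_2^2-\|v(t)\|_2^2\big)\to0\quad\text{as }t\to0 .
\]
So the heat sources converge in $L^1$ on bounded time intervals, and $\theta$ is given by Duhamel's formula with initial value $\theta_0$. Hence $\theta$ belongs to $L^{3/2}$ on such intervals, \eqref{vw} holds, and the total energy is conserved from $t=0$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{step}}

Suppose that the proposition fails. Then there is a sequence of counterexamples along which $r\to0$, and $a\to0$ as fast as we please. Every term $o(1)$ below is bounded by a function of $a$ alone, so we may assume that all of them are $O(r^2)$. We rescale generation $n$ to generation $0$, and pass to a subsequence along which $\psi_{n-1}/r\rightharpoonup g$ weakly-$*$, with $\|g\|\le1$.

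\textbf{Step 1: The solution before time $T$.} Apply Lemma \ref{fuse}(3) to the fuses at $\frac12$ and at $1$. For $t\le T$ it gives $\Psi=o(1)$ at $y=\frac12$ and at $y=1-a$. Between these points $\Psi_0=0$. By the maximum principle, $\Psi=o(1)$ on $[\frac12,1-a]\times[0,T]$.

Near the ends of $I=[\frac{11}{16},\frac{13}{16}]$, the function $\Psi$ solves the heat equation with zero initial data. So $v$ and $v_y$ are $o(1)$ there, and the energy identity on $I$ gives
\begin{equation}\label{pre}
\int_Iv(T)^2+\int_0^T\!\!\int_Imv_y^2=o(1).
\end{equation}
On $[0,\frac12]$ we have $\Psi(y,T)=\frac12\psi_{n-1}(2y)$ by definition.

\textbf{Step 2: A decomposition.} We now work in the region $0<y<Y(t)$, $T<t<4T$. By Lemma \ref{fuse}(1), $m=1$ there outside
\[
\Lambda(t)=\{|\xi|<\tfrac12c(t)\},\qquad\xi:=(y-y_*)/a .
\]
Let $\bar\Psi^a$ have the same initial and boundary values on $(0,1)$ as $\bar\Psi$, and solve
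\[
\bar\Psi^a_t-\bar\Psi^a_{yy}=-a^{-1}\bar R\bar\sigma\mathbf 1_\Lambda .
\]
Consider the difference between this source and that of Lemma \ref{ref}. At each time, this difference and its time derivative are measures of bounded variation and zero total mass, supported within $2a$ of $y_*$. By Duhamel's formula, $\bar\Psi^a-\bar\Psi$ and $\bar\Psi^a_t-\bar\Psi_t$ are uniformly $o(1)$.

Fix a cutoff $\zeta$ supported in $I$ and equal to $1$ near $y_*$. Let $\psi^a$ solve the heat equation in our region, with initial value $(1-\zeta)\Psi(T)$ and the lateral boundary values of $\Psi-\bar\Psi^a$. These boundary values are $o(1)$, by \eqref{fuel} and Lemma \ref{fuse}(3). Hence $|\psi^a|\le Cr$, and $|\psi^a_t|\le Cr$ near $y_*$. Moreover $\psi^a/r$ converges to the function $\psi^0$ associated with $g$. The convergence is uniform at $t=4T$, and holds in $C^1$ near $y=y_*$.

Define $\chi$ by
\[
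\Psi=\bar\Psi^a+\psi^a+\chi .
\]
It vanishes on the lateral boundary, and $\|\chi_y(T)\|_2=o(1)$ by Step 1. Put $\varrho=a/m(\theta)$ and $\tilde\sigma=\bar\Psi^a_t+\psi^a_t$. For $|\xi|<2$ the function $\tilde\sigma$ is bounded, and $\tilde\sigma=\bar\sigma+O(r)$ in $\Lambda$. Equation \eqref{pot} becomes
\begin{equation}\label{chi}
\chi_{yy}=\frac{\chi_t}m+\frac ka\mathbf 1_\Lambda,\qquad k=(\varrho-\bar R)\bar\sigma+\varrho(\tilde\sigma-\bar\sigma)-a\tilde\sigma .
\end{equation}

Next we treat the temperature. Put $E=a\theta$, and let $F$ solve, on the whole line,
\begin{equation}\label{F}
F_t-\kappa F_{yy}=\varrho\Psi_t^2\mathbf 1_{\{|\xi|<2\}}-\bar R\bar\sigma^2\mathbf 1_\Lambda,\qquad F(T)=0 .
\end{equation}
Let $\Lambda^\circ(t)$ be the core of the layer. We claim that
\begin{equation}\label{EF}
\sup_t\int_{\Lambda^\circ(t)}|E-\bar E-F|\,d\xi=o(1).
\end{equation}
Indeed, $a\theta^p=1+o(1)$ in the core, and $a\theta^h$ has the source $\varrho\Psi_t^2$. The heat produced in $|\xi|\ge2$ contributes $o(1)$, by \eqref{crude} and the Gaussian decay of the kernel. The heat produced in $|\xi|<2$ before time $T$ contributes $o(1)$, by \eqref{pre}. Finally, since $\Lambda(t)$ shrinks, the source $\bar R\bar\sigma^2\mathbf 1_\Lambda$ produces $\bar E-1$ on $\Lambda(t)$, up to $O(\sqrt\kappa/a)$ in $L^1(d\xi)$.

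\textbf{Step 3: An energy estimate.} Let
\[
\Phi(x)=\sqrt{1+x^2}-1,\qquad Z=\frac{(\varrho-\bar R)^2}\varrho,\qquad\mathcal E=\int\Phi(F)\,d\xi,\qquad\mathcal P=\int_0^{Y(t)}\frac{\chi_t^2}m\,dy .
\]
We have $|\Phi'|\le1$, $\Phi'^2\le2\Phi$ and $\varrho\le2\bar R+Z$.

By \eqref{law}, $\varrho$ is a function of $E\ge1$ with logarithmic slope at most $\gamma<1$ in absolute value. It equals $R(E)$ on a fixed neighborhood of the range of $\bar E$. Treating $|E-\bar E|\le1$ and $|E-\bar E|>1$ separately, we get
\[
Z+|\varrho-\bar R-\bar R'(E-\bar E)|\le C\Phi(E-\bar E).
\]
The set $\Lambda\setminus\Lambda^\circ$ has $\xi$-measure $O(a^{19})$, and $a\le\varrho\le a^{-11}$. So $Z$ and $\varrho$ have integral $o(1)$ over it. With \eqref{EF}, this gives
\begin{equation}\label{Z}
\int_\Lambda\big(Z+|\varrho-\bar R-\bar R'F|\big)d\xi\le C(\mathcal E+r^2).
\end{equation}

Multiply \eqref{chi} by $\chi_t$ and integrate. The moving boundary contributes $-\frac12\dot Y\chi_y^2\le0$. Hence
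\[
\frac d{dt}\|\chi_y\|_2^2+\mathcal P\le\int_\Lambda\frac{k^2}\varrho\,d\xi\le C(\mathcal E+r^2).
\]
In $\Lambda$ put $\varsigma=\Psi_t-\bar\sigma=\chi_t+O(r)$. Then $\int_\Lambda\varrho\varsigma^2d\xi\le C(\mathcal P+\mathcal E+r^2)$. In $\Lambda$ the source in \eqref{F} equals
\[
\varrho\varsigma^2+2\varrho\bar\sigma\varsigma+(\varrho-\bar R)\bar\sigma^2 ,
\]
and its product with $\Phi'(F)$ is at most $C(\varrho\varsigma^2+Z+\Phi(F))$. Outside $\Lambda$ we have $\varrho=a$, and the source has $\xi$-integral at most $2\mathcal P+Ca$. Since $\Phi$ is convex,
\[
\frac d{dt}\mathcal E\le C(\mathcal P+\mathcal E+r^2).
\]
Add a large multiple of the first differential inequality to the second. Gronwall's lemma gives
\begin{equation}\label{main}
\sup_t\Big(\|\chi_y\|_2^2+\mathcal E+\int_\Lambda Z\,d\xi\Big)+\int_T^{4T}\Big(\mathcal P+\int_\Lambda\varrho\varsigma^2d\xi\Big)dt\le Cr^2 .
\end{equation}

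\textbf{Step 4: The limit.} Extend $\chi$ by zero to $(0,1)$. By \eqref{main}, a subsequence of $\chi/r$ converges uniformly to some $\hat\chi\in L^\infty_tH^1_0\cap H^1_tL^2$ with $\hat\chi(T)=0$. Put $X=\hat\chi(y_*,\cdot)$.

In the variables $(\xi,t)$, the region $\Lambda$ does not depend on $a$. On it, each of $F/r$ and $\varsigma/r$ is the sum of a sequence bounded in $L^2$ and a sequence tending to zero in $L^1$. For $F$, split at $|F|=1$. For $\varsigma$, split at $\varrho=\bar R/2$, and note that $|\varsigma|\le\varrho\varsigma^2+CZ$ where $\varrho<\bar R/2$.

Let $\hat F,\sigma\in L^2(\Lambda)$ be the weak limits along a subsequence. Since $\varsigma=\chi_t+\psi^a_t+o(1)$, we have $\sigma=\dot X+\dot X^0$. In particular $\sigma$ does not depend on $\xi$, and $\sqrt c\,\dot X\in L^2$.

By \eqref{Z}, \eqref{main} and the inequality $|(\varrho-\bar R)\varsigma|\le Z+\varrho\varsigma^2$, the following expansions hold in $L^1(\Lambda;d\xi\,dt)$:
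\begin{align*}
\varrho\Psi_t^2-\bar R\bar\sigma^2&=2\bar R\bar\sigma\varsigma+\bar R'\bar\sigma^2F+O(r^2),\\
\varrho\Psi_t-\bar R\bar\sigma&=\bar R\varsigma+\bar R'\bar\sigma F+O(r^2).
\end{align*}
Since $\kappa/a^2\to0$, the first expansion and \eqref{F} give
\[
\hat F_t=2\bar R\bar\sigma\sigma+\bar R'\bar\sigma^2\hat F\quad\text{in }\Lambda,\qquad\hat F(T)=0 .
\]
Hence $\hat F=\bar Rs$, where $\dot s=2\bar\sigma\sigma$ and $s(T)=0$.

Equation \eqref{chi} can be written as
\[
\chi_t-\chi_{yy}=-a^{-1}(\varrho\Psi_t-\bar R\bar\sigma)\mathbf 1_\Lambda+\Psi_t\mathbf 1_\Lambda ,
\]
and the last term is $O(a^{1/2})$ in $L^1(dy\,dt)$. By the second expansion,
\[
\hat\chi_t-\hat\chi_{yy}=-c\bar R(\sigma+\bar R'\bar\sigma s)\,\delta_{y_*} .
\]
Thus $(\hat\chi,s)$ is the solution of \eqref{lin}.

Finally, $Y(4T)=1$ and $\bar\Psi^a(4T)=o(1)$. So $\psi_n/r\to(\psi^0+\hat\chi)(4T)$ uniformly, while $\ell(\psi_{n-1})/r\to\ell(g)$. Proposition \ref{amp} gives
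\[
\lim\,r^{-1}\|\psi_n-\ell(\psi_{n-1})q\|\le\frac1{8K}.
\]
This contradicts the choice of the sequence, and completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. 196 (2022), 415--455.

\bibitem{Am} H. Amann, \emph{Dynamic theory of quasilinear parabolic equations. II. Reaction-diffusion systems}, Differential Integral Equations 3 (1990), 13--75.

\bibitem{BX} D. Bian, Y. Xiao, \emph{Global solution to the nematic liquid crystal flows with heat effect}, arXiv:1604.04082.

\bibitem{BKM} M. Bul\'\i\v cek, P. Kaplick\'y, J. M\'alek, \emph{An $L^2$-maximal regularity result for the evolutionary Stokes--Fourier system}, Appl. Anal. 90 (2011), 31--45.

\bibitem{BKW} M. Bul\'\i\v cek, P. Kaplick\'y, L. Wintrov\'a, \emph{On the continuity in time of solutions to a generalized Navier--Stokes--Fourier system}, arXiv:2510.21218.

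\bibitem{FN} E. Feireisl, A. Novotn\'y, \emph{Weak-strong uniqueness property for the full Navier--Stokes--Fourier system}, Arch. Ration. Mech. Anal. 204 (2012), 683--706.

\bibitem{GSW} B. Gess, M. Sauerbrey, Z. Wu, \emph{The incompressible Navier--Stokes--Fourier system with thermal noise}, arXiv:2603.26307.

\bibitem{HP} M. Hieber, J. Pr\"uss, \emph{Dynamics of the Ericksen--Leslie equations with general Leslie stress I: the incompressible isotropic case}, Math. Ann. 369 (2017), 977--996.

\bibitem{Hong} M.-C. Hong, \emph{Global existence of solutions of the simplified Ericksen--Leslie system in dimension two}, Calc. Var. Partial Differential Equations 40 (2011), 15--36.

\bibitem{JS} H. Jia, V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015), 3734--3766.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

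\bibitem{LTX} J. Li, E. S. Titi, Z. Xin, \emph{On the uniqueness of weak solutions to the Ericksen--Leslie liquid crystal model in $\mathbb R^2$}, Math. Models Methods Appl. Sci. 26 (2016), 803--822.

\bibitem{LX} J. Li, Z. Xin, \emph{Global weak solutions to non-isothermal nematic liquid crystals in 2D}, arXiv:1307.2065.

\bibitem{LLW} F. Lin, J. Lin, C. Wang, \emph{Liquid crystal flows in two dimensions}, Arch. Ration. Mech. Anal. 197 (2010), 297--336.

\bibitem{LW} F. Lin, C. Wang, \emph{On the uniqueness of heat flow of harmonic maps and hydrodynamic flow of nematic liquid crystals}, Chin. Ann. Math. Ser. B 31 (2010), 921--938.

\bibitem{LP} J.-L. Lions, G. Prodi, \emph{Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier--Stokes en dimension 2}, C. R. Acad. Sci. Paris 248 (1959), 3519--3521.

\bibitem{MRR} P. Martin, L. Rosier, P. Rouchon, \emph{Null controllability of the heat equation using flatness}, Automatica 50 (2014), 3067--3076.

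\bibitem{XZ} X. Xu, Z. Zhang, \emph{Global regularity and uniqueness of weak solution for the 2-D liquid crystal flows}, J. Differential Equations 252 (2012), 1169--1181.

\end{thebibliography}

\end{document}
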